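\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}_*}
\def\X{\mathcal{X}}
\def\E{\mathcal{E}}
\def\V{\mathcal{V}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\sH{\mathscr{H}}
\def\sS{\mathscr{S}}
\def\fA{\mathfrak{A}}
\def\fL{\mathfrak{L}}
\def\B{\mathfrak{B}}
\def\mm{\mathfrak{m}}
\def\ham{\mathfrak{H}}
\def\Op{\mathfrak{Op}}
\def\hH{\widehat{H}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}

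\title{An exact Peierls--Onsager substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a periodic elliptic pseudo-differential operator in a long-range magnetic field that need not vary slowly. We prove that in any bounded energy window it is unitarily equivalent, with no error, to a self-adjoint and energy-independent magnetic matrix with finitely many orbitals per cell. No gap condition and no topological condition is needed. The entries of the matrix are Peierls phases multiplied by hoppings that depend smoothly and quasi-locally on the field. For an isolated Bloch family, this replaces by zero the spectral and dynamical errors in a recent theorem of Cornean, Helffer and Purice. For weak fields our number of orbitals is optimal in dimensions two and three; with more orbitals the field need not be weak.
\end{abstract}

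\tableofcontents

\section{Introduction}

An electron in a crystal is described by a Hamiltonian $H^\circ$ on $L^2(\R^d)$ that commutes with the translations of a lattice $\Gamma$. Bloch--Floquet theory describes its spectrum by a sequence of continuous functions $\lambda_1\le\lambda_2\le\dots$ on the dual torus, the \emph{Bloch levels}. A magnetic field $B=dA$ that does not decay at infinity is a singular perturbation of this picture, however weak it is, because $A$ is in general unbounded.

\subsection{The Peierls--Onsager substitution}

The usual remedy is to represent a few Bloch levels by a matrix $(m_{\alpha-\beta})_{\alpha,\beta\in\Gamma}$ acting on $\ell^2(\Gamma;\C^n)$, and to multiply its entries by the phases $\exp(-i\int_{[\alpha,\beta]}A)$. One also allows small field-dependent corrections of the hoppings $m_\gamma$. The problem is to decide how well such a \emph{magnetic matrix} can reproduce the true magnetic Hamiltonian, at which energies, and for how long.

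So far the answer has depended on gaps. A group of consecutive levels is an \emph{isolated Bloch family} (local gap) if it does not touch the other levels at any quasi-momentum. It has a \emph{global gap} if its range is disjoint from their ranges.

\subsection{Earlier results}

With a global gap, a weak field leaves a spectral projection to work with. If there is also a localized Wannier basis, this leads to an exact reduction: see \cite{HS,Ne91} for constant fields and \cite{CIP} for general ones. Parseval frames can replace the basis when it is topologically obstructed \cite{Ku,CMM}.

With only a local gap there is no such projection. For slowly varying fields, space-adiabatic theory gives subspaces that are invariant up to $\cO(\epsilon^\infty)$ \cite{PST,FT}. A recent elementary construction does the same for lattice Hamiltonians in constant fields \cite{CPT}.

Without any gap, Grushin problems characterize the spectrum exactly \cite{GMS,IP}. The effective operator then depends non-linearly on the energy, and it does not generate the dynamics. At zero field, Wannier functions that reproduce a ``frozen'' energy window were introduced in \cite{SMV}. Their existence was proved in \cite{CGLM} for $d\le3$, under generic assumptions on the crossings.

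The work closest to ours is that of Cornean, Helffer and Purice \cite{CHP}; see also \cite{CHP2}. They consider an isolated family, a compact interval $J$ met by no other level, and a field of size $\epsilon$ that need not vary slowly. They construct a projection $P^\epsilon$ with $\|[H^\epsilon,P^\epsilon]\|=\cO(\epsilon)$, such that $P^\epsilon H^\epsilon P^\epsilon$ is represented by the Peierls matrix up to $\cO(\epsilon)$. In $J$, the spectra of $H^\epsilon$ and $P^\epsilon H^\epsilon P^\epsilon$ agree up to $\cO(\epsilon^2)$, and their evolutions agree up to
\[
\cO\big(\epsilon+(1+|t|)^3\epsilon^2\big).
\]
This bound is useful for $|t|\ll\epsilon^{-2/3}$.

\subsection{What we prove}

We show that neither the errors nor the gap hypothesis are necessary.
\begin{itemize}
\item In the setting of \cite{CHP}, a different choice of $P^\epsilon$ keeps the other conclusions and makes both errors \emph{zero}, for all times (Theorem \ref{T-iso}).
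\item Every compact energy window admits an exact substitution in weak fields, whatever the crossings of the levels (Theorem \ref{T-main}). If $r$ levels meet the window, at most $r+d$ orbitals per cell are used.
\item With more orbitals, the field may have any prescribed strength (Theorem \ref{T-strong}).
\item The hoppings have a complete expansion in the field, whose first term gives the Peierls matrix (Corollary \ref{C-exp}).
\end{itemize}
Theorem \ref{T-opt} shows that our number of orbitals is optimal for $d=2,3$. It also shows that the bound $\|[H^\epsilon,P^\epsilon]\|=\cO(\epsilon)$ cannot be improved for Schr\"odinger operators whose bands overlap. Thus the $\cO(\epsilon^\infty)$ results of \cite{PST,FT,CPT} do not extend to general fields.

The main observation is that the whole subspace need not be invariant. It is enough that it \emph{contain} the spectral subspace of the window. If $\chi=1$ on the window and $X=(1-P)\chi(H)$ has norm less than one, then $(1-X)^{-1}\Ran P$ has this property. Since $\chi$ is smooth, this change preserves localization.

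The phases attached to the Wannier functions go back to \cite{Lu,HS,Ne91}. The first normalization of the magnetic frame is the one in \cite{CHP}, and our calculus is a variant of gauge-covariant magnetic perturbation theory \cite{Ne02}.

\subsection{Plan of the paper}

Section \ref{S-res} contains the framework and the statements. Section \ref{S-calc} develops the calculus, and Section \ref{S-red} uses it to pass from zero field to non-zero field. Section \ref{S-wan} constructs the zero-field Wannier functions without a gap. Section \ref{S-opt} deals with optimality. A kernel estimate is proved in the Appendix.

\section{Formulation of the problem and the main results}\label{S-res}

\subsection{Notation}

Let $d\ge2$, $\X=\R^d$, $\Gamma=\Z^d$, $\E=[-\frac12,\frac12)^d$, $\T=\R^d/2\pi\Z^d$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Scalar products are antilinear in the first argument, and $E_J(T)$ is the spectral projection of $T$ on $J$. We write $\sH^s$ for the Sobolev spaces and $\sS$ for the Schwartz space on $\X$. The space of rapidly decreasing sequences $\Gamma\to\C^{n\times n}$ is denoted by $\mathfrak s_n$. For a symbol $k$ in the H\"ormander class $S^m=S^m_{1,0}$, $\Op(k)$ is its Weyl quantization and $K_k$ is the distribution kernel of $\Op(k)$.

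\subsection{The unperturbed Hamiltonian}

The following hypothesis is in force throughout.

\begin{hypothesis}
The symbol $h\in S^p$, $p>0$, is real and $\Gamma$-periodic in $x$, and $h\ge c|\xi|^p$ for some $c>0$ and all large $|\xi|$. The operator $H^\circ=\Op(h)$, self-adjoint on $\sH^p$, satisfies $H^\circ\ge E_0>0$.
\end{hypothesis}

The last condition only fixes the origin of the energy. A periodic magnetic field with zero flux can be absorbed into $h$ \cite[Section 2]{CHP}, so this is the class considered there.

We use standard Bloch--Floquet theory; see \cite[Appendix A]{CHP}. The transform $\hat\psi(\theta,x)=\sum_\gamma e^{-i\theta\cdot\gamma}\psi(x+\gamma)$ decomposes $H^\circ$ into operators $\hH(\theta)$, $\theta\in\T$, acting on functions with $u(x+\gamma)=e^{i\theta\cdot\gamma}u(x)$. It maps $\sS$ onto the \emph{smooth sections}, that is, the families of such functions that are smooth in $(\theta,x)$. The eigenvalues $\lambda_1(\theta)\le\lambda_2(\theta)\le\dots$ of $\hH(\theta)$ are continuous and tend to infinity. We put $\lambda_0=0$. For $\varphi\in C_c^\infty(\R)$, the operator $\varphi(H^\circ)$ has a symbol in $S^{-\infty}$, so the kernel of $\varphi(\hH(\theta))$ is smooth in $(\theta,x,y)$.

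For an interval $J$, let $r(J)$ be the number of levels $\lambda_k$, $k\ge1$, whose range meets $J$.

\begin{definition}
The family $\B=\{\lambda_{k_0},\dots,\lambda_{k_1}\}$ is \emph{isolated} if $\lambda_{k_0-1}<\lambda_{k_0}$ and $\lambda_{k_1}<\lambda_{k_1+1}$ everywhere on $\T$. We then denote by $P_\B=\Op(p_\B)$, $p_\B\in S^{-\infty}$, the projection onto its Bloch functions. For any $k_0\le k_1$ we put
\[
E_-=\max\lambda_{k_0-1},\qquad E_+=\min\lambda_{k_1+1}.
\]
\end{definition}

\subsection{The magnetic field}

A field is \emph{regular} if it is a closed real $2$-form whose components are bounded together with all their derivatives. Fix positive numbers $(b_a)_{a\in\mathbb N^d}$ and set
\[
|B|_N=\sup_{a,x}\,b_a^{-1}\langle x\rangle^{-N}|\partial^aB(x)|,\qquad \|B\|=|B|_0 .
\]
Let $\V_\rho$ be the set of regular fields with $\|B\|<\rho$. Every bounded set of regular fields lies in $\V_1$ for a suitable choice of $(b_a)$. The fields of \cite{CHP} therefore satisfy $\|B\|\le\epsilon$. The translate $B_\gamma=B(\cdot+\gamma)$ satisfies
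\begin{equation}\label{transl}
\|B_\gamma\|=\|B\|,\qquad |B_\gamma|_N\le C_N\langle\gamma\rangle^N|B|_N .
\end{equation}

The flux through the oriented triangle with vertices $x,y,z$ is
\begin{equation}\label{flux}
\Phi^B(x,y,z)=\sum_{j,k}(y-x)_j(z-y)_k\int_0^1\!dt\int_0^t\!ds\,B_{jk}\big(x+t(y-x)+s(z-y)\big).
\end{equation}
A change of gauge conjugates all our operators by multiplication with a phase. We therefore use the transversal gauge, in which
\[
\Lambda^B(x,y)=\exp\Big(-i\int_{[x,y]}A\Big)=e^{-i\Phi^B(0,x,y)} .
\]
The magnetic quantization $\Op^B(k)$ is the operator with kernel $\Lambda^BK_k$. The \emph{perturbed Hamiltonian} $H^B$ is the closure of $\Op^B(h)$ on $\sS$. It is self-adjoint (\cite{IMP}, or Proposition \ref{P-H} below). On both $L^2(\X)$ and $\ell^2(\Gamma;\C^n)$ we define the magnetic translations
\[
(U^B_\gamma f)(x)=\Lambda^B(x,\gamma)f(x-\gamma),\qquad\gamma\in\Gamma .
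\]

\begin{definition}\label{D-ql}
A map $t$ from $\V_\rho$ to a Fr\'echet space is \emph{quasi-local} if it is $C^\infty$ on every finite-dimensional section of $\V_\rho$ and, for all $j,N\ge0$ and every continuous seminorm $\nu$,
\begin{equation}\label{ql}
\nu\big(D^jt(B)[B_1,\dots,B_j]\big)\le C\,|B_1|_N\cdots|B_j|_N ,
\end{equation}
with $C$ independent of $B\in\V_\rho$ and of the directions $B_1,\dots,B_j$.
\end{definition}

Such a map has a Taylor expansion of every order in $B$. Moreover, changing $B$ in the region $|x|>R$ changes $t(B)$ by $\cO(R^{-\infty})$.

\subsection{The main results}

\begin{definition}\label{D-exact}
An \emph{exact substitution} on an interval $J$, with $n$ orbitals and for fields in $\V_\rho$, is a quasi-local map $\psi:\V_\rho\to\sS^n$ with the following properties for every $B\in\V_\rho$.
\begin{enumerate}
\item The functions $U^B_\gamma\psi_i(B_\gamma)$ form a Parseval frame of their closed span. In other words,
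\[
W^B:\ell^2(\Gamma;\C^n)\to L^2(\X),\qquad W^B(\delta_\gamma\otimes e_i)=U^B_\gamma\psi_i(B_\gamma),
\]
is a partial isometry. We put $P^B=W^BW^{B*}$.
\item The self-adjoint operator $M^B=W^{B*}H^BW^B$ has the entries
\begin{equation}\label{matrix}
M^B_{\alpha,\beta}=\Lambda^B(\alpha,\beta)\,\mm_{\alpha-\beta}(B_\beta),
\end{equation}
where $\mm:\V_\rho\to\mathfrak s_n$ is quasi-local.
\item For every bounded Borel function $f$ that vanishes outside $J$,
\begin{equation}\label{exact}
f(H^B)=W^Bf(M^B)W^{B*},\qquad f(M^B)=W^{B*}f(H^B)W^B .
\end{equation}
\end{enumerate}
The substitution is \emph{orthonormal} if every $W^B$ is an isometry.
\end{definition}

By \eqref{exact}, the parts of $H^B$ and $M^B$ in $J$ are unitarily equivalent. Their spectra in the interior $\mathring J$ coincide, as do their spectral types and multiplicities. Moreover,
\begin{equation}\label{dyn}
e^{-itH^B}v=W^Be^{-itM^B}W^{B*}v\qquad\text{for all }t\in\R\text{ and }v\in\Ran E_J(H^B).
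\end{equation}

\begin{theorem}\label{T-main}
Let $J\subset(0,\infty)$ be a compact interval with $r=r(J)\ge1$. For some $\rho>0$ there is an orthonormal exact substitution on $J$, for fields in $\V_\rho$, with
\[
n=r+1\quad\text{if }d=2,\qquad\qquad n=r+2\lfloor d/2\rfloor\quad\text{if }d\ge3 .
\]
\end{theorem}

For an isolated family one can keep the band projection and the number of orbitals used in \cite{CHP}.

\begin{theorem}\label{T-iso}
Let $\B$ be an isolated family of $r$ levels with $E_-<E_+$, and let $J\subset(E_-,E_+)$ be a compact interval. For some $\rho>0$ there is an exact substitution on $J$, with $n\le r+\lfloor d/2\rfloor$ and $P^0=P_\B$, such that the following hold for $B\in\V_\rho$.
\begin{enumerate}
\item $P^B=\Op^B(p^B)$ with $p^B-p_\B=\cO(\|B\|)$ in $S^{-\infty}$, and $\|[H^B,P^B]\|\le C\|B\|$.
\item The operator $\ham^B=P^BH^BP^B$ satisfies $f(\ham^B)=f(H^B)$ for every bounded Borel $f$ vanishing outside $J$. In particular
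\[
\sigma(\ham^B)\cap\mathring J=\sigma(H^B)\cap\mathring J,\qquad e^{-it\ham^B}v=e^{-itH^B}v
\]
for all $t\in\R$ and $v\in\Ran E_J(H^B)$.
\item For the same $t$ and $v$, the reduced Hamiltonian $\ham_1^B$ constructed in \cite{CHP} satisfies
\[
\|e^{-itH^B}v-e^{-it\ham_1^B}v\|\le C\big(\|B\|+|t|\,\|B\|^2\big)\|v\| .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T-strong}
For every $E>0$ and every $\rho>0$ there is an orthonormal exact substitution on $(-\infty,E]$, with finitely many orbitals, for all fields in $\V_\rho$.
\end{theorem}

\begin{corollary}\label{C-exp}
In any exact substitution, let $M_k^B$ be obtained from \eqref{matrix} by replacing $\mm$ with its Taylor polynomial of degree $k$ at $B=0$. Then $M_k^B$ is self-adjoint, $\|M^B-M^B_k\|\le C_k\|B\|^{k+1}$, and
\[
\|e^{-itH^B}v-W^Be^{-itM_k^B}W^{B*}v\|\le C_k|t|\,\|B\|^{k+1}\|v\|,\qquad v\in\Ran E_J(H^B).
\]
\end{corollary}

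Here $M^B_0$ is the Peierls matrix $\Lambda^B(\alpha,\beta)\mm_{\alpha-\beta}(0)$. If $B$ is constant, then $B_\beta=B$ and \eqref{matrix} is a generalized Harper matrix. If $B$ is close to a constant field $B^\bullet\in\V_\rho$, then $\mm(B_\beta)=\mm(B^\bullet)+\cO(\|B-B^\bullet\|)$, which corresponds to the second theorem of \cite{CHP}.

\begin{theorem}\label{T-opt}~
\begin{enumerate}
\item An exact substitution on $J$ has at least $r(\mathring J)$ orbitals. For $d=2$ and $d=3$ there are $H^\circ$ and $J$ with $r(J)=1$ for which at least $d$ orbitals are needed.
\item Let $H^\circ=-\Delta+V_{\rm per}$ with $V_{\rm per}$ real, smooth and periodic. Let $\B$ be an isolated family without a global gap. Then there is a regular field $B$ such that
\[
\liminf_{\epsilon\searrow0}\ \epsilon^{-1}\big\|[H^{\epsilon B},P^\epsilon]\big\|>0
\]
for every family of orthogonal projections $P^\epsilon=\Op^{\epsilon B}(p^\epsilon)$ with $p^\epsilon\to p_\B$ in $S^{-\infty}$.
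\end{enumerate}
\end{theorem}

The substitutions and all constants depend on the window. We do not claim that the number of orbitals in Theorem \ref{T-main} is optimal for $d\ge4$.

\section{A calculus of covariant families}\label{S-calc}

This section constructs an algebra of field-dependent operators in which every identity valid at $B=0$ holds up to $\cO(\|B\|)$ in norm. The radius $\rho$ is arbitrary here.

\subsection{The algebra}

Let each of $\cH,\cH'$ stand for $L^2(\X)$ or $\ell^2(\Gamma;\C^n)$. Let $1_\gamma$ be multiplication by the indicator of $\gamma+\E$, and $Q=\sum_\gamma\gamma1_\gamma$. We use the Fr\'echet spaces
\[
\cH_\infty=\bigcap_N\langle x\rangle^{-N}\cH,\qquad \sH^s_\infty=\bigcap_N\langle x\rangle^{-N}\sH^s,\qquad \sS=\bigcap_s\sH^s_\infty .
\]
A family $T=(T^B)_{B\in\V_\rho}$ of continuous linear maps between two Fr\'echet spaces is \emph{quasi-local} if $B\mapsto T^Bf$ is quasi-local for each $f$. By the Banach--Steinhaus theorem, the constant in \eqref{ql} can then be taken to be a continuous seminorm of $f$. The Leibniz rule shows that products of quasi-local families are quasi-local.

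The family is \emph{covariant} if $U_\gamma^{B*}T^BU_\gamma^B=T^{B_\gamma}$ for all $\gamma$ and $B$. Stokes' theorem gives
\[
\Lambda^B(\gamma,x+\gamma)\,\Lambda^B(x+\gamma,y+\gamma)\,\Lambda^B(y+\gamma,\gamma)=\Lambda^{B_\gamma}(x,y).
\]
Hence $H=(H^B)$ is covariant, and
\begin{equation}\label{cocycle}
U^B_\alpha U_\gamma^{B_\alpha}=\Lambda^B(\alpha+\gamma,\alpha)\,U^B_{\alpha+\gamma}.
\end{equation}

\begin{definition}
We denote by $\fA$ the class of covariant families that are quasi-local from $\cH_\infty$ to $\cH'_\infty$. The subclass $\fA^\infty$ consists of those that are quasi-local from $\cH_\infty$ to $\sS$.
\end{definition}

Whenever the products make sense, $\fA\fA\subset\fA$ and $\fA^\infty\fA\subset\fA^\infty$.

\begin{lemma}\label{L-dress}
Let $F$ be one of $\cH'_\infty$, $\sH^s_\infty$, $\sS$, and let $t$ be a quasi-local family from $1_0\cH$ to $F$. Its \emph{dressing}
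\[
T^B=\sum_{\gamma\in\Gamma}U^B_\gamma\,t^{B_\gamma}\,1_0\,U_\gamma^{B*}
\]
is covariant and quasi-local from $\cH_\infty$ to $F$. Every covariant family $T$ is the dressing of $T1_0$.
\end{lemma}
\begin{proof}
By \eqref{flux} and \eqref{transl}, the families $U_\gamma^B$ on $F$ and $t^{B_\gamma}$ are quasi-local, and each of their constants grows at most polynomially in $\gamma$. The constants of $1_0U_\gamma^{B*}f$ are bounded by polynomials in $\gamma$ times $\|1_\gamma f\|$, which decreases rapidly. So the series can be differentiated term by term and satisfies \eqref{ql}. Covariance follows from \eqref{cocycle}. The last statement follows from $U^B_\gamma1_0U_\gamma^{B*}=1_\gamma$.
\end{proof}

\begin{lemma}\label{L-alg}
Let $T\in\fA$.
\begin{enumerate}
\item The operators $T^B$ are uniformly bounded from $\cH$ to $\cH'$. If $T^0=0$, then $\|T^B\|\le C\|B\|$.
\item $T^*\in\fA$.
\item If $\cH=\cH'$ and the $T^B$ are invertible with $\|(T^B)^{-1}\|\le\kappa$, then $T^{-1}\in\fA$.
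\item If the $T^B$ are self-adjoint and $f\in C^\infty(\R)$, then $f(T)\in\fA$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Covariance gives
\begin{equation}\label{blocks}
\|1_\alpha T^B1_\beta\|=\|1_{\alpha-\beta}T^{B_\beta}1_0\|\le C_N\langle\alpha-\beta\rangle^{-N}.
\end{equation}
If $T^0=0$, then \eqref{ql} with $j=1$ supplies an additional factor $\|B\|$. Now apply the Schur test.

2. The family $T^*$ is covariant, and $T^*1_0=\sum_\gamma(1_0T1_\gamma)^*$ with
\[
1_0T^B1_\gamma=U_\gamma^B\,1_{-\gamma}T^{B_\gamma}1_0\,U_\gamma^{B*}.
\]
By Taylor's formula, these terms are quasi-local in operator norm, with constants that decrease rapidly in $\gamma$. Apply Lemma \ref{L-dress}.

3. By \eqref{blocks}, the map $\eta\mapsto e^{i\eta\cdot Q}T^Be^{-i\eta\cdot Q}$ is smooth in norm, uniformly in $B$. Differentiating its inverse bounds every iterated commutator of $(T^B)^{-1}$ with $Q$ by a polynomial in $\kappa$. Thus the inverses are equicontinuous on $\cH_\infty$. The identity
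\[
(T^{B'})^{-1}-(T^B)^{-1}=-(T^{B'})^{-1}(T^{B'}-T^B)(T^B)^{-1}
\]
then gives $D(T^{-1})=-T^{-1}(DT)T^{-1}$ on $\cH_\infty$. Iterating this formula proves \eqref{ql}, with constants polynomial in $\kappa$.

4. We may take $f$ compactly supported. In the Helffer--Sj\"ostrand formula \cite{HS}, $f(T)$ is the integral of $(T-z)^{-1}$ against a compactly supported function of $z$ that is $\cO(|\operatorname{Im}z|^\infty)$. By point 3, each constant of $(T-z)^{-1}$ is polynomial in $|\operatorname{Im}z|^{-1}$.
\end{proof}

\subsection{Functions of the perturbed Hamiltonian}

Lemma \ref{L-kernel} in the Appendix shows that, for all $s\in\R$,
\begin{equation}\label{Hql}
H^B:\sH^{s+p}_\infty\to\sH^s_\infty\quad\text{and}\quad H^B-H^\circ:\sH^{s+p-1}_\infty\to\sH^s_\infty\quad\text{are quasi-local.}
\end{equation}
In particular $\sH^p_\infty$ lies in the domain of $H^B$, and $HT\in\fA^\infty$ whenever $T\in\fA^\infty$. Since $H^B$ is closed, the whole range of such a $T^B$ lies in its domain.

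\begin{proposition}\label{P-H}
There is $c>0$ such that $H^B$ is self-adjoint with spectrum in $(-c,\infty)$ for all $B\in\V_\rho$. Moreover, $\varphi(H)\in\fA^\infty$ for every $\varphi\in C_c^\infty(\R)$.
\end{proposition}
\begin{proof}
Let $G_t=(H^\circ+t)^{-1}$, $t\ge0$. By ellipticity it maps $\sH^s$ to $\sH^{s+p}$ for $s\ge0$. Its iterated commutators with $x$ are linear combinations of products
\[
G_t\,\Op(\partial_\xi^{a_1}h)\,G_t\cdots\Op(\partial_\xi^{a_k}h)\,G_t .
\]
Hence it maps $\sH^s_\infty$ continuously to $\sH^{s+p}_\infty$. We have $\|G_t\|_{L^2\to\sH^p}\le C$ and $\|G_t\|\le1/t$, so $\|G_t\|_{L^2\to\sH^{p-1}}\to0$ as $t\to\infty$ by interpolation. The same products then show that, for every $N$,
\begin{equation}\label{small}
\|\langle x\rangle^NG_t1_0\|_{L^2\to\sH^{p-1}}\longrightarrow0\qquad(t\to\infty).
\end{equation}

Let $S_t$ be the dressing of the constant family $G_t1_0$. It is quasi-local from $L^2_\infty$ to $\sH^p_\infty$. By covariance,
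\[
(H^B+t)S^B_t=1+Z^B_t,
\]
where $Z_t\in\fA$ is the dressing of $(H^B-H^\circ)G_t1_0$. By \eqref{Hql}, \eqref{small} and the Schur test, there is $c>0$ such that $\|Z_t^B\|\le\frac12$ for all $t\ge c$ and $B\in\V_\rho$. Then $S_t(1+Z_t)^{-1}\in\fA$ is a bounded right inverse of $H^B+t$ on the dense subspace $L^2_\infty$. The closed symmetric operator $H^B+t$ is therefore onto, hence self-adjoint and invertible. This proves the first statement. It also shows that $R=(H+c)^{-1}$ belongs to $\fA$ and is quasi-local into $\sH^p_\infty$.

Put $g(y)=\varphi(y^{-1}-c)$ for $y>0$ and $g(y)=0$ otherwise. This function is smooth, so $\varphi(H)=g(R)\in\fA$. Since $\varphi(H)=R\,(H+c)\varphi(H)$, every $\varphi(H)$ is quasi-local into $\sH^p_\infty$. Suppose that they are all quasi-local into $\sH^s_\infty$, with $s\ge p$. The identity
\[
\varphi(H^B)=G_0\big[H^B\varphi(H^B)-(H^B-H^\circ)\varphi(H^B)\big]
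\]
and \eqref{Hql} give the same for $s+\min(1,p)$. We conclude by induction.
\end{proof}

\section{The exact reduction}\label{S-red}

We often omit the superscript $B$ in this section.

\subsection{Two lemmas on partial isometries}

The first lemma moves a subspace so that it contains a given spectral subspace.

\begin{lemma}\label{L-rot}
Let $W_1\in\fA^\infty$ be a family of partial isometries on $\ell^2(\Gamma;\C^n)$, and $P_1=W_1W_1^*$. Let $\chi\in C_c^\infty(\R)$ be equal to $1$ on a compact interval $K$. Assume that
\[
X=(1-P_1)\chi(H)\qquad\text{satisfies}\qquad\|X^B\|\le\tfrac12\quad\text{on }\V_\rho .
\]
Define
\begin{equation}\label{rot}
V=(1-X)^{-1}W_1,\qquad Y=XV,\qquad W=V(1+Y^*Y)^{-1/2}.
\end{equation}
Then $W\in\fA^\infty$, $W^*W=W_1^*W_1$, and $\Ran E_K(H)\subset\Ran W$. If $X^0=0$, then $W^0=W_1^0$.
\end{lemma}
\begin{proof}
We have $X\in\fA^\infty$ and $V=W_1+Y$. Lemma \ref{L-alg} therefore shows that $Y$, $V$ and $W$ belong to $\fA^\infty$.

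Let $\pi=W_1^*W_1$. Since $W_1^*X=0$ and $Y=Y\pi$, we get $V^*V=\pi+Y^*Y=\pi(1+Y^*Y)$, and $\pi$ commutes with $Y^*Y$. Hence $W^*W=\pi$. Also $\Ran W=\Ran V$.

If $u\in\Ran E_K(H)$, then $\chi(H)u=u$. Thus $(1-X)u=P_1u$, which means $u=VW_1^*u$. The last statement is clear from \eqref{rot}.
\end{proof}

\begin{lemma}\label{L-int}
Let $W\in\fA^\infty$ be a family of partial isometries with $\Ran E_K(H)\subset\Ran W$, for a compact interval $K$. Put $M=W^*HW$ and $\cN=W^*\Ran E_K(H)$. Then points 1 and 2 of Definition \ref{D-exact} hold, $\cN$ reduces $M$, and $W\cN^\perp\perp\Ran E_K(H)$. For bounded Borel $f$ vanishing outside $K$,
\begin{equation}\label{split}
f(M)-W^*f(H)W=0\oplus f(M|_{\cN^\perp})\qquad\text{on }\cN\oplus\cN^\perp .
\end{equation}
If $J\subset K$ and $M|_{\cN^\perp}$ has no spectrum in $J$, then \eqref{exact} holds.
\end{lemma}
\begin{proof}
Take $\psi_i(B)=W^B(\delta_0\otimes e_i)$ and $\mm_\gamma(B)=M^B_{\gamma,0}$. Both maps are quasi-local, because $W\in\fA^\infty$ and $M\in\fA$. Covariance gives the formula for $W^B$ and \eqref{matrix}.

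For $u\in\Ran E_K(H)$ we have $WW^*u=u$, and so $MW^*u=W^*Hu$. Thus $W^*$ maps $\Ran E_K(H)$ unitarily onto $\cN$ and intertwines $H$ with $M$ there. In particular $\cN$ reduces the bounded self-adjoint operator $M$. If $z\perp\cN$, then $\langle Wz,u\rangle=\langle z,W^*u\rangle=0$ for all such $u$. This proves \eqref{split}.

Under the last assumption, \eqref{split} is the second identity in \eqref{exact}. Multiplying it by $W$ on the left and by $W^*$ on the right gives the first.
\end{proof}

\subsection{From zero field to weak fields}

For $\psi^\circ\in\sS^n$, define $W_\circ(\delta_\gamma\otimes e_i)=\psi^\circ_i(\cdot-\gamma)$ and $P_\circ=W_\circ W_\circ^*$.

\begin{definition}
We say that $\psi^\circ$ \emph{carries} an open interval $I\subset(0,\infty)$ if $W_\circ$ is a partial isometry and
\[
\varphi(P_\circ H^\circ P_\circ)=\varphi(H^\circ)\qquad\text{for all }\varphi\in C_c^\infty(I).
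\]
\end{definition}

In an exact substitution on $J\subset(0,\infty)$, the frame $\psi(0)$ carries $\mathring J$. The converse is the central step of the paper.

\begin{proposition}\label{P-stab}
Suppose that $\psi^\circ$ carries $I$, and let $J\subset I$ be a compact interval. For some $\rho>0$ there is an exact substitution on $J$ with $\psi(0)=\psi^\circ$. It is orthonormal if $W_\circ$ is an isometry.
\end{proposition}
\begin{proof}
We decrease $\rho$ finitely many times. Let $T\in\fA^\infty$ be the dressing of the constant family $e_i\mapsto\psi_i^\circ$, so that $T^0=W_\circ$. The family $(T^*T)^2-T^*T$ vanishes at $B=0$, so its norm is $\cO(\|B\|)$. Hence $\sigma(T^*T)\subset[0,\frac14]\cup[\frac34,\frac54]$ for small $\rho$. Choose a smooth $g$ equal to $0$ on the first interval and to $y^{-1/2}$ on the second. Then
\begin{equation}\label{W1}
W_1=T\,g(T^*T)\in\fA^\infty
\end{equation}
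is a family of partial isometries with $W_1^0=W_\circ$. If $W_\circ$ is an isometry, then $T^*T=1+\cO(\|B\|)$, and $W_1$ is an isometry as well.

Choose a compact interval $K\subset I$ with $J\subset\mathring K$, and $\chi\in C_c^\infty(I)$ equal to $1$ on $K$. Since $\chi(0)=0$, the range of $\chi(H^\circ)=\chi(P_\circ H^\circ P_\circ)$ lies in $\Ran P_\circ$. Thus $X^0=0$ and $\|X^B\|\le C\|B\|\le\frac12$. Let $W$ be given by Lemma \ref{L-rot}, and let $M$ and $\cN$ be as in Lemma \ref{L-int}.

It remains to exclude spectrum of $M|_{\cN^\perp}$ in $J$. Take $\varphi\in C_c^\infty(\mathring K)$ equal to $1$ on $J$. The family $\varphi(M)-W^*\varphi(H)W$ belongs to $\fA$. It vanishes at $B=0$, because
\[
\varphi(M^0)=W_\circ^*\varphi(P_\circ H^\circ P_\circ)W_\circ=W_\circ^*\varphi(H^\circ)W_\circ .
\]
By \eqref{split}, $\|\varphi(M|_{\cN^\perp})\|\le C\|B\|<1$ for small $\rho$. So $M|_{\cN^\perp}$ has no spectrum in $J$.
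\end{proof}

\subsection{The isolated Bloch family}

\begin{proof}[Proof of Theorem \ref{T-iso}]
By \cite[Section 3.4]{CHP}, there are $n\le r+\lfloor d/2\rfloor$ Schwartz functions whose lattice translates form a Parseval frame of $\Ran P_\B$. This frame carries $(E_-,E_+)$, since $P_\B$ commutes with $H^\circ$ and no level outside $\B$ meets that interval. We apply Proposition \ref{P-stab}.

1. By Stokes' theorem, the kernel of $P^B$ is
\[
\Lambda^B(x,y)\sum_{\gamma,i}e^{-i\Phi^B(x,\gamma,y)}\,\psi_i(B_\gamma)(x-\gamma)\,\overline{\psi_i(B_\gamma)(y-\gamma)} .
\]
Each derivative of $\Phi^B(x,\gamma,y)$ is bounded by $\|B\|$ times a polynomial in $|x-\gamma|$ and $|y-\gamma|$. Also $\psi_i(B_\gamma)-\psi_i^\circ=\cO(\|B\|)$ in $\sS$. So the sum differs from the kernel of $P_\B$ by $\cO(\|B\|\langle x-y\rangle^{-\infty})$, and so does each of its derivatives. This is the estimate on $p^B$. The commutator $HP-(HP)^*$ belongs to $\fA$ and vanishes at $B=0$, so it is $\cO(\|B\|)$.

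2. We have $\ham=WMW^*$ and $f(0)=0$. Hence $f(\ham)=Wf(M)W^*=f(H)$.

3. The projection used in \cite{CHP} is the spectral projection of $TT^*$ near $1$. This is $P_1=W_1W_1^*$ with $W_1$ as in \eqref{W1}. Thus $\ham_1=P_1HP_1=W_1M_1W_1^*$, where $M_1=W_1^*HW_1$ in this proof. The families $Y$, $HY$ and $(1-P_1)HW_1$ vanish at $B=0$, so they are $\cO(\|B\|)$. Since $P_1Y=0$,
\[
V^*HV=M_1+2\operatorname{Re}\big(Y^*(1-P_1)HW_1\big)+Y^*HY=M_1+\cO(\|B\|^2).
\]
By \eqref{rot}, $M=M_1+\cO(\|B\|^2)$ and $W=W_1+\cO(\|B\|)$. Now \eqref{dyn} and Duhamel's formula give
\[
e^{-itH}v=e^{-it\ham_1}P_1v+\cO\big(\|B\|+|t|\,\|B\|^2\big)\|v\| .
\]
Finally, $Pv=v$, so $P_1v=v+\cO(\|B\|)\|v\|$.
\end{proof}

\subsection{Fields of arbitrary strength, and the expansion}

\begin{proof}[Proof of Theorem \ref{T-strong}]
Take $c$ from Proposition \ref{P-H}, $K=[-c,E+1]$, and $\chi\in C_c^\infty(\R)$ equal to $1$ on $K$. Let $(\phi_i)$ be an orthonormal basis of $L^2(\E)$ contained in $C_c^\infty(\mathring\E)$, and let $\pi_n$ project onto its first $n$ elements. The dressing $W_1$ of $(\phi_1,\dots,\phi_n)$ is an isometry for every $B$, because different cells are disjoint. By covariance,
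\[
\|1_\alpha X^B1_\beta\|=\big\|(1_0-\pi_n)\,\chi(H^{B_\alpha})\,1_{\beta-\alpha}\big\| .
\]
By \eqref{blocks}, this is at most $C\langle\alpha-\beta\rangle^{-d-1}$, uniformly in $n$ and $B$.

For fixed $\gamma$, the operators $\chi(H^B)1_\gamma$ are uniformly bounded from $L^2$ to $\sH^1$. Rellich's theorem then gives $\sup_B\|(1_0-\pi_n)\chi(H^B)1_\gamma\|\to0$ as $n\to\infty$. By dominated convergence and the Schur test, $\|X^B\|\le\frac12$ on $\V_\rho$ for large $n$.

Let $W$ be the isometry of Lemma \ref{L-rot}. Since $H>-c$, it maps $\cN^\perp$ into the spectral subspace of $H$ for $(E+1,\infty)$. Hence $M\ge E+1$ on $\cN^\perp$, and Lemma \ref{L-int} applies to $[-c,E]$. Neither $H$ nor $M$ has spectrum below $-c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-exp}]
Self-adjointness of \eqref{matrix} for all $B$ is equivalent to the identity $\mm_\gamma(B)=\mm_{-\gamma}(B_\gamma)^*$. This identity passes to each Taylor polynomial. The Taylor remainder is $\cO(\|B\|^{k+1})$ in $\mathfrak s_n$, which gives the norm estimate by the Schur test. The last estimate follows from \eqref{dyn} and Duhamel's formula.
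\end{proof}

\section{Wannier functions for an energy window}\label{S-wan}

To prove Theorem \ref{T-main}, it now suffices to find an orthonormal frame that carries a neighbourhood of $J$. Put $s=\lfloor d/2\rfloor$. We use general position in the following form.

\begin{lemma}\label{L-gen}
Let $F$ be a smooth complex vector bundle of rank $k$ over an open set $O\subset\T$, and let $g(\theta):\C^m\to F(\theta)$ be smooth and onto. If $|n-k|\ge s$, then for almost every $C\in\C^{m\times n}$ the map $g(\theta)C$ has rank $\min(n,k)$ at every $\theta\in O$.
\end{lemma}
\begin{proof}
In a local trivialization, $(\theta,C)\mapsto g(\theta)C$ is a submersion. The matrices of non-maximal rank form a finite union of submanifolds of real codimension at least $2(|n-k|+1)>d$. The set of bad pairs $(\theta,C)$ is therefore a countable union of submanifolds of codimension greater than $d$. Its projection to the $C$ variable has measure zero.
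\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Let $\lambda_{k_0},\dots,\lambda_{k_1}$ be the levels that meet $J$. Every other level lies entirely below or entirely above $J$. So we can choose
\[
E_-<a'<a<\min J,\qquad \max J<b<b'<E_+ .
\]
Write $F_{<t}(\theta)$, $F_{\le t}(\theta)$ and $F_{[a,b]}(\theta)$ for the spectral subspaces of $\hH(\theta)$. Their dimensions may vary with $\theta$.

Near each point of $\T$ there are numbers $t_1\in(E_-,a')$, $t_2\in(b',E_+)$ and $t_3>t_2$ that stay at a positive distance from the eigenvalues. There the spaces $F_i=F_{<t_i}$ are smooth bundles. If $t_3$ is large, then
\[
\rank F_1\ge k_0-1,\qquad\rank F_2\le k_1,\qquad\rank F_3\ge k_0+n+s .
\]
Cover $\T$ by finitely many such neighbourhoods $O$, so small that a frame of $F_3$ over $O$ extends to global smooth sections. Collect all these sections into $g=(g_1,\dots,g_m)$. On each $O$, the orthogonal projection of $g$ to any subbundle of $F_3$ is onto.

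\paragraph{Step 1: removing the lower levels.}
We construct a smooth bundle $\fL\subset F_{<a}$ over $\T$, of rank $l\le k_0-1$, such that
\begin{equation}\label{rank}
k_1-l\le n-s .
\end{equation}

Let $d\ge3$. Take $l=\max(k_0-1-s,0)$, which satisfies \eqref{rank}. If $l>0$, Lemma \ref{L-gen} gives $C\in\C^{m\times l}$ such that the projection of $gC$ to $F_1$ is injective on every $O$. Choose $\varphi_-\in C_c^\infty((-\infty,a))$ equal to $1$ on $[0,a']$. Then $\varphi_-(\hH)gC$ has the same projection to $F_1$, so it is injective too. Let $\fL$ be its range.

Let $d=2$. We need $l=k_0-1$, and we may assume $k_0\ge2$. Hermitian matrices with a multiple eigenvalue form a finite union of submanifolds of codimension at least $3$. Choose compact subsets of the sets $O$ that still cover $\T$, and modify $\hH$ on each $O$ in turn, as follows. In a smooth orthonormal frame of the spectral bundle of the current operator below $t_1$, add a small constant Hermitian matrix, multiplied by a cut-off equal to $1$ near the compact subset.

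As in Lemma \ref{L-gen}, almost every such matrix makes the eigenvalues below $t_1$ simple on that subset. The resulting strict inequality between the eigenvalues numbered $k_0-1$ and $k_0$ survives the later modifications, if they are small enough. Every modification has its range in $F_{<a}$. So the final operator leaves $F_{<a}$ invariant and equals $\hH$ on its orthogonal complement. Its first $k_0-1$ eigenvalues are below $a'$ and are separated from the others everywhere. Let $\fL$ be the span of their eigenvectors.

\paragraph{Step 2: a trivial bundle that contains $F_{\le b}\ominus\fL$.}
By \eqref{rank}, $\rank(F_2\ominus\fL)\le n-s$. Also $\rank(F_3\ominus\fL)\ge n+s$. Lemma \ref{L-gen} gives $C'\in\C^{m\times n}$ such that, on every $O$, the projection of $gC'$ to $F_2\ominus\fL$ is onto and its projection to $F_3\ominus\fL$ is injective.

Let $u$ be the projection of $gC'$ to $\fL^\perp$; it is injective. Let $\Pi$ be the orthogonal projection onto $\fL\oplus\Ran u$. No non-zero vector of $F_2$ lies in $\ker\Pi$. Choose $\varphi_+\in C_c^\infty((-\infty,b'))$ with $0\le\varphi_+\le1$ and $\varphi_+=1$ on $[0,b]$. Since $F_2$ has finite rank,
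\[
\widehat X=(1-\Pi)\varphi_+(\hH)\qquad\text{satisfies}\qquad\|\widehat X(\theta)\|<1\quad\text{for all }\theta .
\]
Put $w=(1-\widehat X)^{-1}u$. It is injective. Since $w=u+\widehat Xw$, it consists of smooth sections with values in $\fL^\perp$. If $v\in F_{\le b}\ominus\fL$, then $(1-\widehat X)v=\Pi v\in\Ran u$, so $v\in\Ran w$.

\paragraph{Step 3: the frame carries $(a,b)$.}
Let $\psi^\circ\in\sS^n$ be the inverse Bloch--Floquet transform of $w(w^*w)^{-1/2}$. Then $W_\circ$ is an isometry, and the fibre of $P_\circ$ has the range
\[
\Ran w=(F_{<a}\ominus\fL)\oplus F_{[a,b]}\oplus F',\qquad F'\perp F_{\le b}.
\]
The three summands lie in the spectral subspaces of $\hH$ for $(-\infty,a)$, $[a,b]$ and $(b,\infty)$. So the compression of $\hH$ to $\Ran w$ is block diagonal. Its first block is less than $a$, its last block is greater than $b$, and its middle block is $\hH$ itself. Hence $\psi^\circ$ carries $(a,b)$, and Proposition \ref{P-stab} completes the proof.
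\end{proof}

\section{Optimality}\label{S-opt}

\subsection{The number of orbitals}

\begin{proof}[Proof of Theorem \ref{T-opt}, point 1]
Take $B=0$. Let $\mu_1(\theta)\le\dots\le\mu_n(\theta)$ be the eigenvalues of the Bloch--Floquet fibre of $M^0$. For $f\in C_c^\infty(\mathring J)$, the identities \eqref{exact} hold in every fibre, by continuity. So the fibre of $W^0$ maps each eigenspace with eigenvalue in $\mathring J$ unitarily onto the corresponding eigenspace of $\hH(\theta)$. The integer
\[
q=\#\{k\ge1:\lambda_k(\theta)\le t\}-\#\{j:\mu_j(\theta)\le t\}
\]
is therefore independent of $t\in\mathring J$. Choosing $t$ that is not an eigenvalue shows that $q$ is locally constant in $\theta$, hence constant. It follows that $\lambda_{j+q}(\theta)=\mu_j(\theta)$ whenever either side lies in $\mathring J$, and that every $\lambda_k$ meeting $\mathring J$ has $1\le k-q\le n$. Thus $n\ge r(\mathring J)$.

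For the examples, note that any smooth positive definite matrix function $m(\theta)$ describes the lowest levels of an admissible $H^\circ$. Indeed, let $W_\circ$ be built from orthonormal functions in $C_c^\infty(\mathring\E)$, and let $m$ act on $\ell^2$ through the Fourier transform. For $c>\max\|m\|$, take
\[
H^\circ=W_\circ mW_\circ^*+(1-P_\circ)(-\Delta+c)(1-P_\circ).
\]
Its symbol is $|\xi|^2+c$ modulo $S^{-\infty}$.

For $d=2$, take $m=2-\Pi(\theta)$, where $\Pi$ is a rank-one projection in $\C^2$ with non-zero Chern number, and $J=[\frac12,\frac32]$. A single orbital would give a nowhere vanishing section of $\Ran\Pi$, which is impossible.

For $d=3$, let $\sigma$ denote the Pauli matrices and put
\[
v(\theta)=\big(\sin\theta_2,\ \sin\theta_3,\ \cos\theta_1+\cos\theta_2+\cos\theta_3-\tfrac52\big),\qquad\tilde v(\theta)=v(\theta_1+\pi,\theta_2,\theta_3).
\]
The zeros of $v$ are non-degenerate and have $\cos\theta_1=\frac12$. Those of $\tilde v$ have $\cos\theta_1=-\frac12$. For small $\delta>0$ take
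\[
m=10+\big[(-\delta+\sigma\cdot v)\oplus(\delta+\sigma\cdot\tilde v)\oplus\cos\theta_1\big],\qquad J=[10-\tfrac\delta2,10+\tfrac\delta2].
\]
The eigenvalues of $m-10$ are $-\delta\pm|v|$, $\delta\pm|\tilde v|$ and $\cos\theta_1$. We have $\cos\theta_1\ge\frac14$ where $|v|\le2\delta$, and $\cos\theta_1\le-\frac14$ where $|\tilde v|\le2\delta$. So at every point two of these eigenvalues are at most $-\delta$ and two are at least $\delta$. Thus only $\lambda_3$ meets $J$, and exactly one $\mu_j$ meets $\mathring J$.

If $n\le2$, then $j=1$ or $j=n$. Suppose $j=1$. Any other eigenvalue of the fibre of $M^0$ stays above $\mathring J$. So $\mu_1$ is simple on $\{\mu_1\le10\}=\{\lambda_3\le10\}$. This set contains a component $D$ of $\{|v|\le\delta\}$, which is a closed ball. The eigenline bundle of $\mu_1$ is therefore trivial on $\partial D$. But there $W^0$ identifies it with the positive eigenline bundle of $\sigma\cdot v$, whose Chern number is $\pm1$. This is a contradiction. If $j=n$, argue in the same way with $\{\lambda_3\ge10\}$ and $\tilde v$.
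\end{proof}

\subsection{The commutator}

\begin{proof}[Proof of Theorem \ref{T-opt}, point 2]
Since there is no global gap, there are non-zero Bloch waves $u,v$ with the same energy $\lambda$, such that $u$ belongs to $\B$ and $v$ belongs to a level outside $\B$. Applying the kernel of $P_\B$ to these bounded functions gives $P_\B u=u$ and $P_\B v=0$. With $D=-i\nabla$, consider the transition current
\[
\mathbf j=\bar v\,Du+u\,\overline{Dv}.
\]
If $\mathbf j\equiv0$, then $u/\bar v$ is locally constant where $v\ne0$. By unique continuation, $u$ is then a multiple of $\bar v$. This is impossible, because $P_\B$ commutes with complex conjugation. After multiplying $u$ by a phase, we may therefore assume that $A=\operatorname{Re}\mathbf j\not\equiv0$.

The potential $A$ is almost periodic and is bounded together with all its derivatives. Take $B=dA$ and work in the gauge $\epsilon A$. Then $\|P^\epsilon-P_\B\|\to0$ by the Schur test, and
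\[
H^{\epsilon B}=H^\circ-\epsilon S+\epsilon^2|A|^2,\qquad S=A\cdot D+D\cdot A .
\]

Choose a real $\eta\in C_c^\infty(\X)$ with $\|\eta\|=1$. Put $u_R=R^{-d/2}\eta(\cdot/R)u$, and define $v_R$ in the same way. For $R\ge1$, the functions $u_R$, $v_R$, $Su_R$ and $Sv_R$ are bounded in $L^2$. The functions
\[
(H^\circ-\lambda)u_R,\qquad(H^\circ-\lambda)v_R,\qquad P_\B u_R-u_R,\qquad P_\B v_R
\]
are $\cO(R^{-1})$ in $L^2$. Moreover,
\[
\operatorname{Re}\langle v_R,Su_R\rangle=R^{-d}\int\eta(x/R)^2|A(x)|^2\,dx\longrightarrow\kappa>0,
\]
where $\kappa$ is the mean value of $|A|^2$. Consequently
\begin{align*}
\langle v_R,[H^{\epsilon B},P^\epsilon]u_R\rangle
&=\langle(H^{\epsilon B}-\lambda)v_R,P^\epsilon u_R\rangle-\langle P^\epsilon v_R,(H^{\epsilon B}-\lambda)u_R\rangle\\
&=-\epsilon\langle v_R,Su_R\rangle+\cO\big(\epsilon\|P^\epsilon-P_\B\|+\epsilon^2+R^{-1}\big).
\end{align*}
Let $R\to\infty$, divide by $\epsilon$, and let $\epsilon\to0$.
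\end{proof}

\begin{remark}
The hypothesis of point 2 holds for $V_{\rm per}=1+\tau\sum_j\cos2\pi x_j$ with small $\tau\ne0$, and $\B=\{\lambda_1\}$. Separation of variables shows that $\lambda_1$ is isolated, while $\max\lambda_1\approx1+d\pi^2$ exceeds $\min\lambda_2\approx1+\pi^2$. This family also satisfies the hypotheses of Theorem \ref{T-iso}, so the commutator bound in that theorem is sharp.
\end{remark}

\appendix

\section{Kernels with a magnetic phase}

\begin{lemma}\label{L-kernel}
For $k\in S^m$ and $s\in\R$, the family $\Op^B(k)$ is quasi-local from $\sH^{s+m}_\infty$ to $\sH^s_\infty$. The family $\Op^B(k)-\Op(k)$ is quasi-local from $\sH^{s+m-1}_\infty$ to $\sH^s_\infty$.
\end{lemma}
\begin{proof}
Choose $\zeta\in C_c^\infty(\X)$ whose translates $\zeta_\gamma$ sum to $1$. The space $\sH^s_\infty$ is characterized, with its topology, by the rapid decay of $\|\zeta_\gamma u\|_{\sH^s}$. The kernel $K_k$ is smooth away from the diagonal and decays rapidly there with all its derivatives. Hence
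\[
\|\zeta_\alpha\Op(k)\zeta_\beta\|_{\sH^{s+m}\to\sH^s}\le C_L\langle\alpha-\beta\rangle^{-L}\qquad\text{for all }L .
\]

Let $\omega\in C^\infty(\X\times\X)$. Cut it off near the support of $\zeta_\alpha\otimes\zeta_\beta$ and expand it in a Fourier series on a cube of fixed size. Multiplication by $e^{i\xi\cdot x}$ has norm at most $C\langle\xi\rangle^{|s|}$ on $\sH^s$. So the operator with kernel $(\zeta_\alpha\otimes\zeta_\beta)\,\omega K_k$ obeys the same bound, multiplied by the $C^{j_0}$ norm of $\omega$ on that cube. Here $j_0$ depends only on $s$, $m$ and $d$.

Now sum over $\alpha$ and $\beta$. For every $L'$, the kernel $\omega K_k$ defines a continuous operator $\sH^{s+m}_\infty\to\sH^s_\infty$, with bounds proportional to
\begin{equation}\label{omega}
\sup_{x,y}\ \max_{|a|\le j_0}\ \langle(x,y)\rangle^{-L'}|\partial^a\omega(x,y)| .
\end{equation}

The derivative $D^j\Lambda^B[B_1,\dots,B_j]$ equals $(-i)^j\Lambda^B\prod_{i'=1}^j\Phi^{B_{i'}}(0,x,y)$. By \eqref{flux}, its norm \eqref{omega} is at most $C|B_1|_N\cdots|B_j|_N$, for some $L'$ depending on $j$, $j_0$ and $N$. Taylor remainders satisfy bounds of the same kind. This proves the first statement.

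Since $\Lambda^B(x,x)=1$, Taylor's formula gives $\Lambda^B-1=\sum_{j=1}^d(x_j-y_j)\,\omega_j^B$, where the functions $\omega_j^B$ satisfy bounds of the same kind as $\Lambda^B$. Finally, $(x_j-y_j)K_k$ is the kernel associated with the symbol $i\partial_{\xi_j}k\in S^{m-1}$. This proves the second statement.
\end{proof}

\end{document}
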